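# The discrepancy of lacunary sequences: sharp constants and the critical rate of Fourier decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Technau and Zafeiropoulos proved Philipp's bounded law of the iterated logarithm for the discrepancy of a lacunary sequence $(n_kx)$, for almost every $x$ with respect to a measure of polynomial Fourier decay. We show that decay of order $(\log|t|)^{-\kappa\log\log\log|t|}$ for some $\kappa>0$ suffices, and that $\kappa$ cannot be replaced by any function tending to $0$. For $\kappa\ge1$ the limit superior lies between $\frac12$ and $\frac12\sqrt{(q+1)/(q-1)}$, where $q$ is the gap ratio. The upper bound persists exactly down to $\kappa=\frac12$, and we determine the optimal loss below that value. The lower bound is new even for Lebesgue measure, and its proof answers three questions of Aistleitner and Fukuyama.

## 1. Introduction

Let $(n_k)$ be a sequence of positive real numbers with
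$$n_{k+1}/n_k\ge q>1.\tag{1}$$
Let $D_N(x)$ and $D_N^*(x)$ be the discrepancy and the star discrepancy of $n_1x,\dots,n_Nx$ modulo $1$. Put
$$\varphi(N)=\sqrt{2N\log\log N},\qquad \Lambda(x)=\limsup_{N\to\infty}\frac{ND_N(x)}{\varphi(N)},\qquad \sigma_q=\frac12\sqrt{\frac{q+1}{q-1}},$$
and define $\Lambda^*$ in the same way from $D_N^*$. Write $e(x)=e^{2\pi ix}$ and $\hat\mu(t)=\int e(tx)\,d\mu(x)$.

### Previous results

For integer sequences, Philipp [P] proved that for Lebesgue-almost every $x$,
$$\frac1{4\sqrt2}\le\Lambda(x)\le\frac1{\sqrt2}\Big(166+\frac{664}{\sqrt q-1}\Big).\tag{2}$$
Technau and Zafeiropoulos [TZ] proved (2) for $\mu$-almost every $x$ whenever $|\hat\mu(t)|\ll|t|^{-\eta}$ for some $\eta>0$. To my knowledge this is the strongest earlier law of the iterated logarithm for this class of measures. Pollington, Velani, Zafeiropoulos and Zorin [PVZZ] obtained counting results for lacunary sequences when $\hat\mu$ decays like a power of $\log|t|$.

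More is known for Lebesgue measure.

* Fukuyama [F] showed that $\Lambda=\sigma_q$ a.e. when $n_k=q^k$ and $q\ge3$ is an odd integer.
* Aistleitner [A] improved (2) for large $q$. Fukuyama and Mitsuhata [FM] proved the almost optimal bound $\Lambda^2\le\frac14+\frac1{\sqrt3(q-1)}$. Aistleitner, Fukuyama and Furuya [AFF] obtained the optimal bound $\Lambda\le\sigma_q$ under an additional Diophantine condition.
* Aistleitner and Fukuyama [AF] proved $\Lambda\ge1/(2\sqrt2)$ a.e. for all lacunary integer sequences. Under a Diophantine condition they proved $\Lambda\ge\frac12$ a.e. and $\|\Lambda^*\|_{L^2(0,1)}\ge\frac12$.

Open Problems 1–3 of [AF] ask whether a general lacunary integer sequence can have $\|\Lambda^*\|_{L^2(0,1)}<\frac12$, or $\Lambda^*<\frac12$ a.e., or $\Lambda<\frac12$ on a set of positive measure.

### New results

For a Borel probability measure $\mu$ on $\mathbb R$, define
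$$\kappa(\mu)=\liminf_{|t|\to\infty}\frac{-\log|\hat\mu(t)|}{\log\log|t|\cdot\log\log\log|t|}\in[0,\infty].$$
Lebesgue measure on $[0,1]$, and every measure covered by [TZ], has $\kappa(\mu)=\infty$.

Put $\Gamma(\kappa)=1$ for $\frac12\le\kappa\le\infty$. For $0<\kappa<\frac12$, let $u=u(\kappa)>0$ be the solution of $\kappa(1+2u+e^{-2u})=1$, and put
$$\Gamma(\kappa)=\sqrt{2\kappa}\,\cosh u.$$
Then $\Gamma^{-2}=1-\frac{\sinh2u-2u}{1+\cosh 2u}$, and the fraction has derivative $4u\sinh 2u/(1+\cosh2u)^2>0$. Hence $\Gamma$ is continuous, is strictly decreasing on $(0,\frac12]$, and tends to $\infty$ as $\kappa\to0$.

**Theorem 1.** *Assume (1), and let $\kappa=\kappa(\mu)>0$. Then for $\mu$-almost every $x$,*
$$\tfrac12\min(1,\sqrt\kappa)\le\Lambda(x)\le\Gamma(\kappa)\,\sigma_q .$$
*In particular, if $|\hat\mu(t)|\ll(\log|t|)^{-\log\log\log|t|}$, then*
$$\frac12\le\Lambda(x)\le\frac12\sqrt{\frac{q+1}{q-1}}\qquad\text{for $\mu$-almost every }x.\tag{3}$$

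The upper bound in (3) is attained for every odd integer $q\ge3$, by [F]. The lower bound is attained whenever $n_{k+1}/n_k\to\infty$, by (3) applied to tails of the sequence. The next theorem shows that the decay hypothesis and the function $\Gamma$ are also optimal.

**Theorem 2.** *Let $q\ge3$ be an odd integer and $n_k=q^{k-1}$.*

*(a) For every $0<\kappa<\frac12$ there is a probability measure $\mu$ on $[0,1]$ with $\kappa(\mu)=\kappa$ and $\Lambda=\Gamma(\kappa)\sigma_q$ $\mu$-almost everywhere.*

*(b) For every function $\omega$ with $\omega(t)\to0$ as $t\to\infty$, there is a probability measure $\mu$ on $[0,1]$ such that*
$$|\hat\mu(t)|\le(\log|t|)^{-\omega(|t|)\log\log\log|t|}\quad\text{for all large }|t|,$$
*and $\Lambda=\infty$ $\mu$-almost everywhere.*

Thus even decay faster than every power of $\log|t|$ does not imply a bounded law of the iterated logarithm.

**Theorem 3.** *For every integer sequence satisfying (1), $\int_0^1\Lambda^*(x)^2\,dx\ge\frac14$.*

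Theorems 1 and 3 answer all three problems of [AF] in the negative. I do not claim that the lower bound in Theorem 1 is optimal when $\kappa<1$, or that $\sigma_q$ is optimal when $q$ is not an odd integer.

### Method and credits

The decay hypothesis lets us compute about $2\kappa\log\log N$ moments of a sum of length $N$. Hermite polynomials extract the optimal tail bound from these moments. For the lower bound we show that the sums have the moments of Gaussian variables with a random variance, and we then normalise that variance away.

The block products of Section 2 go back to Takahashi [T] and are also used in [P, TZ]. The averaging and positivity arguments at the end of Section 4 come from [AF]. Section 5 combines classical Chebyshev–Markov quadrature with an idea from the theory of small-bias distributions: adding noise to a moment-matching distribution makes its Fourier coefficients small while keeping its heavy tails. See Derksen, Ivanov, Lee and Viola [DILV].

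### Hermite polynomials

Let $\gamma$ be the standard Gaussian measure, and write $\gamma(P)=\int P\,d\gamma$. Define
$$e^{zy-z^2v/2}=\sum_{m\ge0}H_m(y;v)\frac{z^m}{m!},\qquad H_m(y)=H_m(y;1),\qquad h_m=H_m/\sqrt{m!}.$$
The $h_m$ are orthonormal in $L^2(\gamma)$. The absolute values of the coefficients of $H_m$ sum to at most $m!$. Its zeros are real, symmetric about $0$, and lie in $(-2\sqrt m,2\sqrt m)$. We also use the following classical facts:
$$yh_m=\sqrt{m+1}\,h_{m+1}+\sqrt m\,h_{m-1},\tag{4}$$
$$h_m(y)^2\le2e^{y^2/2}\qquad(y\in\mathbb R),\tag{5}$$
$$h_m(2\sqrt m\cosh u)^2=\exp\big(m(1+2u+e^{-2u})+o(m)\big)\qquad(u>0\text{ fixed}).\tag{6}$$
Here (5) is Cramér's inequality [AS, 22.14.17], and (6) follows from the Plancherel–Rotach formula [Sz, Theorem 8.22.9(b)].

## 2. Smoothing and block products

In Sections 2–4, fix a number $0<\kappa_0<\kappa(\mu)$. After deleting finitely many terms and reindexing, we may assume $n_k\ge q^k$.

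A *trigonometric polynomial* is a finite sum $F(x)=\sum_t c_te(tx)$ with real frequencies. The norm $\|F\|_A=\sum|c_t|$ is submultiplicative and dominates $\|F\|_\infty$. Intervals of indices are sets of consecutive integers.

**Lemma 4.** *For large $M$ there is a probability measure $\nu_M$ such that $\hat\nu_M(t)=0$ for $|t|\ge q^{M/2}$, and such that every trigonometric polynomial $F$ satisfies*
$$\Big|\int F\,d\mu-\int F\,d\nu_M\Big|\le M^{-\kappa_0\log\log M}\|F\|_A.$$

*Proof.* Convolve $\mu$ with a Fejér kernel, so that $\hat\nu_M(t)=\hat\mu(t)(1-|t|q^{-M/2})_+$. Then $|\hat\mu(t)-\hat\nu_M(t)|$ is at most $q^{-M/4}$ if $|t|\le q^{M/4}$, and at most $|\hat\mu(t)|$ otherwise. Since $\kappa_0<\kappa(\mu)$, both bounds are at most $M^{-\kappa_0\log\log M}$ for large $M$. ∎

**Lemma 5.** *Let $\nu$ be a probability measure with $\hat\nu(t)=0$ for $|t|\ge b_0$. Let $Y_1,\dots,Y_p$ be trigonometric polynomials. Suppose the frequencies of $Y_i$ satisfy $a_i\le|t|\le b_i$, where $b_i\ge a_i\ge8b_{i-1}$. Put $R_i=\prod_{l\le i}(1+Y_l)$. Then $\int R_i\,d\nu=1$ for all $i$, and every trigonometric polynomial $F$ satisfies*
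$$\Big|\int F(R_p-1)\,d\nu\Big|\le\|F\|_A\max_i\Big(\|Y_i\|_\infty\int|R_{i-1}|\,d\nu\Big).$$

*Proof.* We have $R_p-1=\sum_iY_iR_{i-1}$ and $b_0+\dots+b_{i-1}\le a_i/7$. So $\int e(tx)Y_iR_{i-1}\,d\nu$ vanishes unless $\frac67a_i\le|t|\le\frac87b_i$. These ranges are pairwise disjoint and do not contain $0$. Both claims follow. ∎

Given a large integer $M$, put $\ell=\lceil\log M\rceil$. A *test function* is a real-valued function $f(y)=\sum_{0<|h|\le M}\hat f(h)e(hy)$, with $h$ ranging over integers, such that $\|f\|_A\le\ell$. For a finite set $J$ of indices, write
$$S_J(x)=\sum_{k\in J}f(n_kx).$$
For an interval $B$, let $V_B$ be the part of $S_B^2$ whose frequencies satisfy $|t|<M^{-3}n_{\min B}$. It is real-valued. Put
$$\tau(y)=\sup_{b\in\mathbb N,\ b\ge y}\Big(\sum_h|\hat f(bh)|^2\Big)^{1/2},\qquad w(f)=\tau(1)^2+2\tau(1)\sum_{r\ge1}\tau(q^r-M^{-3}).$$

**Lemma 6.** *We have $\|V_B\|_A\le w(f)|B|$. Moreover, as $M\to\infty$:*

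1. *$w(f)=O(1)$ for fixed $f$.*
2. *$w(f)\le\sigma_q^2+o(1)$ if $f$ is a Fourier partial sum of $1_I-|I|$ for an arc $I$.*
3. *$w(f)\ll_q1/U$ if $|\hat f(h)|\le1/|h|$ and $\hat f$ is supported on $U<|h|\le2U$.*

*Proof.* Expand $S_B^2$ as a sum over pairs $(k,k')$. Each diagonal pair contributes the constant $\tau(1)^2$ to $V_B$.

Suppose $k<k'$ and the frequency $hn_k+h'n_{k'}$ contributes to $V_B$. Then $|n_{k'}/n_k+h/h'|<M^{-3}$. Distinct fractions with denominators at most $M$ differ by at least $M^{-2}$. Hence $-h/h'$ equals a reduced positive fraction $b/a$ determined by $(k,k')$, and $b\ge b/a\ge q^{k'-k}-M^{-3}$. By Cauchy–Schwarz, this pair contributes at most
$$\sum_{l}|\hat f(bl)||\hat f(-al)|\le\tau(q^{k'-k}-M^{-3})\,\tau(1).$$
This proves the first assertion.

Statement 1 holds because $\tau(y)=0$ once $y$ exceeds the degree of $f$. In case 2,
$$\sum_h|\hat f(bh)|^2\le\sum_{h\ne0}\frac{\sin^2(\pi bh|I|)}{(\pi bh)^2}=\frac{\{b|I|\}(1-\{b|I|\})}{b^2}\le\frac1{4b^2}.$$
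So $w(f)\le\frac14+\frac1{2(q-1)}+o(1)=\sigma_q^2+o(1)$. In case 3 we have $\tau(y)^2\le4/(Uy)$. ∎

Fix $K\ge2$, and let $J\subset(M,KM]$ be an interval. Cut $J$ into consecutive blocks of lengths $\ell^3,\ell^2,\ell^3,\ell^2,\dots$, the last one possibly shorter. Call them alternately *long* and *short*. Let $J'$ be the union of the long blocks and $J''$ the union of the short ones. Then $|J''|\le|J|/\ell$.

For a block $B$ and $\theta\in\mathbb C$, put
$$Y_B(\theta)=\theta S_B+\tfrac12\theta^2(S_B^2-V_B).$$
Its frequencies satisfy $M^{-3}n_{\min B}\le|t|\le2Mn_{\max B}$. For large $M$ we have $q^{\ell^2}\ge16M^4$ and $M^{-3}q^M\ge8q^{M/2}$. So Lemma 5 applies, with $\nu=\nu_M$, to the family of long blocks and to the family of short blocks.

We have $\|S_B\|_A\le\ell^4$ and $\|S_B^2-V_B\|_A\le\ell^8$. Expanding the logarithm gives, for $|\theta|\le M^{-3/8}$ and any set of blocks,
$$\prod_B(1+Y_B(\theta))=\exp\Big(\theta\sum_BS_B-\frac{\theta^2}2\sum_BV_B+O(KM\ell^{12}|\theta|^3)\Big).\tag{7}$$
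The error is uniformly $o(1)$. The factors are positive when $\theta$ is real.

**Lemma 7.** *Fix $K$ and $\varepsilon>0$. For large $M$, the following holds for all intervals $J\subset(M,KM]$ and all test functions $f$. If*
$$\Sigma\ge\max\big((1+\varepsilon)\sqrt{w(f)|J|},\ M^{0.45}\big),$$
*then*
$$\nu_M(|S_J|\ge y\Sigma)\le4e^{-y^2/2}\qquad(0\le y\le M^{1/20}),\tag{8}$$
$$\|S_J\|_{L^p(\mu)}\le C\sqrt p\,\Sigma\qquad(p\text{ even},\ 2\le p\le\tfrac12\kappa_0\log\log M),\tag{9}$$
*where $C$ is absolute. The same holds with $J''$ in place of $J$ throughout.*

*Proof.* Let $\theta$ be real with $|\theta|\le M^{-3/8}$. By (7) and Lemmas 5 and 6,
$$\int e^{\theta S_{J'}}d\nu_M\le2e^{\theta^2w(f)|J'|/2},$$
and likewise for $J''$. Apply Hölder's inequality with exponents $r=1+\ell^{-1/2}$ and $r'=1+\ell^{1/2}$. For $|\theta|\le M^{-2/5}$ it gives
$$\int e^{\theta S_J}d\nu_M\le2\exp\big(\tfrac12\theta^2w(f)|J|(r+r'/\ell)\big)\le2e^{\theta^2\Sigma^2/2}.$$
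Taking $\theta=\pm y/\Sigma$ proves (8).

Since $\|S_J\|_A\le M^2$, integrating (8) gives $\int S_J^p\,d\nu_M\le(C\sqrt p\,\Sigma)^p+4M^{2p}e^{-M^{1/10}/2}$. By Lemma 4, replacing $\nu_M$ by $\mu$ costs at most $M^{2p-\kappa_0\log\log M}\le1$. This proves (9). The proof for $J''$ is the same, without Hölder's inequality. ∎

## 3. The upper bound

Let $\psi(y)=\frac12-\{y\}$. For $d\in\{\frac12,1,2,4,\dots\}$, let $\psi_d$ be its Fourier partial sum over $0<|h|\le d$, so that $\psi_{1/2}=0$. The centred indicator of the arc $[a,b)$ is $\psi(y-a)-\psi(y-b)$. Put
$$\Delta_J=\sup_{I\text{ arc}}\Big|\sum_{k\in J}\big(1_I(n_kx)-|I|\big)\Big|,\qquad E_J^d=\sup_a\Big|\sum_{k\in J}(\psi-\psi_d)(n_kx-a)\Big|.$$
Both are subadditive in $J$. Also $ND_N=\Delta_{(0,N]}$ and $\Delta_J\le2E_J^{1/2}$.

**Lemma 8.** *There is $C_1=C_1(q,\kappa_0)$ such that, for fixed $d$, fixed $0<\delta\le1$ and large $M$,*
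$$\mu\Big(\max_{n\le\delta M}E^d_{(M,M+n]}>C_1d^{-1/4}\sqrt\delta\,\varphi(M)\Big)\le(\log M)^{-2}.\tag{10}$$
*Consequently there is $C_2=C_2(q,\kappa_0)$ such that*
$$\limsup_{N\to\infty}E^d_{(0,N]}/\varphi(N)\le C_2d^{-1/4}\qquad\mu\text{-a.e.}\tag{11}$$

*Proof.* Let $p$ be the largest even integer not exceeding $\frac12\kappa_0\log\log M$. We may assume $p\ge100$. Let $J\subset(M,2M]$ be an interval.

Put $\eta=M^{-1/2}$ and $\psi^\pm(y)=\eta^{-1}\int_0^\eta\psi(y\pm t)\,dt$. Since $\psi(y)+y$ is nondecreasing, $\psi^--\eta\le\psi\le\psi^++\eta$. The Fourier coefficients $c_h^\pm$ of $\psi^\pm$ satisfy
$$|c_h^\pm|\le\min\big(|h|^{-1},\eta^{-1}h^{-2}\big),\qquad|c_h^\pm-\hat\psi(h)|\le\eta.$$
For $U=d,2d,4d,\dots<M$, let $g_U^\pm$ be the part of $\psi^\pm$ with $U<|h|\le\min(2U,M)$. Then
$$E_J^d\le\sum_\pm\sum_U\sup_a\Big|\sum_{k\in J}g_U^\pm(n_kx-a)\Big|+O_d(|J|M^{-1/2}).$$

By Bernstein's inequality, a $1$-periodic trigonometric polynomial $P$ of degree at most $2U$ satisfies $\|P\|_\infty^p\le2^p\,4\pi U\int_0^1|P|^p$. Apply this in the variable $a$, and then use (9) and Lemma 6(3). The term with index $U$ has $L^p(\mu)$-norm
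$$\ll_q U^{1/p}\sqrt p\,\big(\sqrt{|J|/U}+M^{0.45}\big).$$
The remaining error is $O_d(\sqrt{|J|})$, and $p\to\infty$. So for large $M$,
$$\|E_J^d\|_{L^p(\mu)}\ll_q\sqrt p\,\big(d^{-1/4}\sqrt{|J|}+M^{0.46}\big).$$

Each $(M,M+n]$ is a disjoint union of intervals $(M+i2^s,M+(i+1)2^s]$, with at most one for each $s$. Therefore
$$\Big\|\max_{n\le\delta M}E^d_{(M,M+n]}\Big\|_{L^p(\mu)}\ll_q\sqrt p\sum_{2^s\le\delta M}\Big(\frac{\delta M}{2^s}\Big)^{1/p}\big(d^{-1/4}2^{s/2}+M^{0.46}\big)\ll_q d^{-1/4}\sqrt{p\delta M}.$$
A random variable exceeds $e^{5/\kappa_0}$ times its $L^p$-norm with probability at most $e^{-5p/\kappa_0}\le(\log M)^{-2}$. This proves (10). For (11), take $\delta=1$ and $M=2^j$, apply Borel–Cantelli, and sum over $j$. ∎

*Proof of the upper bound in Theorem 1.* Fix $0<\beta<\min(\kappa_0,\frac12)$, $K\ge2$, $d$, and $\varepsilon,\delta\in(0,\frac12)$. Let $f=\psi_d(\cdot-a)-\psi_d(\cdot-b)$ with $a,b$ rational. For large $N$ put
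$$M=\lceil N/K\rceil,\qquad m=\lfloor\beta\log\log M\rfloor,\qquad\Sigma=(1+\varepsilon)\sigma_q\sqrt N,\qquad X=\frac{S_{(M,N]}}{(1+\varepsilon)\Sigma}.$$
Since $\|X\|_A=O(\sqrt M)$,
$$\|h_m(X)^2\|_A\le m!\,(O(M))^m=M^{(\beta+o(1))\log\log M}.\tag{12}$$

By Lemma 6(2), the estimate (8) applies with this $\Sigma$. On the set where $|S_{(M,N]}|\le M^{1/20}\Sigma$, the bounds (5) and (8) show that $h_m(X)^2$ has $\nu_M$-integral $O_\varepsilon(1)$. By (8) and (12), the complement contributes $o(1)$. Since $\beta<\kappa_0$, Lemma 4 and (12) now give
$$\int h_m(X)^2\,d\mu=O_\varepsilon(1).$$

The function $h_m^2$ is even, and it increases on $[2\sqrt m,\infty)$. So for $u>u(\beta)$, Markov's inequality and (6) give
$$\mu(|X|\ge2\sqrt m\cosh u)\le(\log N)^{-\beta(1+2u+e^{-2u})+o(1)}.$$
As $\beta(1+2u+e^{-2u})>1$, this is summable along $N_j=\lfloor(1+\delta)^j\rfloor$. Apply Borel–Cantelli, and let $\varepsilon\to0$ and $u\downarrow u(\beta)$. Writing $M_j=\lceil N_j/K\rceil$, we obtain
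$$\limsup_j|S_{(M_j,N_j]}|/\varphi(N_j)\le\Gamma(\beta)\sigma_q\qquad\mu\text{-a.e.},\tag{13}$$
simultaneously for all rational $a,b$.

By Bernstein's inequality, the oscillation of any real trigonometric polynomial of degree at most $d$ is captured by a fixed finite rational grid, up to a factor arbitrarily close to $1$. So (13) remains true with $\sup_{a,b}$ inside the limit superior.

For $N_j\le N\le N_{j+1}$ we have
$$\Delta_{(0,N]}\le\sup_{a,b}|S_{(M_j,N_j]}|+2E^d_{(0,M_j]}+2E^d_{(0,N_j]}+\Delta_{(0,M_j]}+\Delta_{(N_j,N]}.$$
Use (11) for the three middle terms, and (10) with Borel–Cantelli for the last. This gives
$$\Lambda\le\Gamma(\beta)\sigma_q+O_{q,\kappa_0}\big(d^{-1/4}+K^{-1/2}+\delta^{1/2}\big)\qquad\mu\text{-a.e.}$$
Let $d,K\to\infty$ and $\delta\to0$. Finally let $\beta\uparrow\min(\kappa(\mu),\frac12)$, choosing $\kappa_0$ accordingly. ∎

## 4. The lower bounds

Fix a real $1$-periodic trigonometric polynomial $f$ of mean zero, and put
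$$\Lambda_f=\limsup_{N\to\infty}|S_{(0,N]}|/\varphi(N).$$
Fix an integer $K\ge3$ and $0<\beta<\min(\kappa_0,1)$. Choose $\beta'>\beta$ and $\delta>0$ with $(1+\delta)\beta'<\kappa_0$.

In this section let $M_j=K^{j-1}$ and $J_j=(2M_j,KM_j]$. For large $j$, cut $J_j$ into blocks as in Section 2, with $M=M_j$. Define
$$X_j=K^{-j/2}S_{J_j'},\qquad v_j=K^{-j}\sum_{B\subset J_j\text{ long}}V_B.$$
By Lemma 6, there is a constant $C_0\geq 1$ with $\|v_j\|_A\le C_0$ and $\|X_j\|_A\le C_0K^{j/2}$. For a large integer $T$, put
$$L=\log T,\qquad\mathcal I=\{j:T<j\le(1+\delta)T\},\qquad\bar v_T=\frac1{|\mathcal I|}\sum_{j\in\mathcal I}v_j.$$

**Lemma 9.** *Let $T$ be large and let $i,j\in\mathcal I$ be distinct. Let $0\le r,s\le\beta'L$ be integers, not both zero. Then every trigonometric polynomial $F$ satisfies*
$$\Big|\int F\,H_r(X_i;v_i)H_s(X_j;v_j)\,d\mu\Big|\le e^{-T/4}\|F\|_A.$$

*Proof.* Assume $i<j$, and put $\nu=\nu_{M_i}$. For $|z_1|,|z_2|\le1$, let $R(z_1,z_2)$ be the product of the factors $1+Y_B(z_1K^{-i/2})$ over the long blocks of $J_i$ and the factors $1+Y_B(z_2K^{-j/2})$ over the long blocks of $J_j$. At least $M_j$ indices separate $J_i$ from $J_j$, so Lemma 5 applies to the combined family. By (7),
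$$R(z_1,z_2)=\mathcal E(z_1,z_2)\big(1+O(M_i^{-1/3})\big),\qquad \mathcal E(z_1,z_2)=e^{z_1X_i-z_1^2v_i/2+z_2X_j-z_2^2v_j/2}.$$

For every partial product $R_l$, the quadratic terms in (7) are $O(1)$ by Lemma 6. Hence $|R_l(z_1,z_2)|\ll R_l(\operatorname{Re}z_1,\operatorname{Re}z_2)$, and the right side has $\nu$-integral $1$. Also $\|Y_B\|_\infty\le M_i^{-1/3}$ for every block involved. Lemma 5 therefore gives
$$\int F\,(\mathcal E(z_1,z_2)-1)\,d\nu=O(M_i^{-1/3}\|F\|_A).$$
By Cauchy's estimates, the integral in the lemma, taken against $\nu$, is $O(r!\,s!\,e^{-T/3}\|F\|_A)$. Here $r!\,s!=e^{o(T)}$.

It remains to pass from $\nu$ to $\mu$. We have
$$\|H_r(X_i;v_i)H_s(X_j;v_j)\|_A\le r!\,s!\,(C_0K^{j/2})^{r+s}\le K^{((1+\delta)\beta'+o(1))TL}.$$
The factor in Lemma 4 is at most $K^{-\kappa_0TL}$. Since $(1+\delta)\beta'<\kappa_0$, the resulting error is at most $e^{-T}\|F\|_A$. ∎

**Proposition 10.** *As $T\to\infty$,*
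$$\int\Big(\beta\bar v_T-\big(1+\sqrt{2/K}\big)^2\Lambda_f^2\Big)_+d\mu\to0.$$

*Proof.* Fix $0<s\le C_0$ and $0<\varepsilon<\sqrt\beta/3$. Implied constants may depend on all fixed parameters.

*Step 1: normalising the variance.* Approximate $(1-\varepsilon^2/2)^{1/2}\max(v,s)^{-1/2}$ uniformly on $[-C_0,C_0]$. This gives a real polynomial $G$ with
$$vG(v)^2\le1\ \text{ on }[-C_0,C_0],\qquad vG(v)^2\ge1-\varepsilon^2\ \text{ on }[s,C_0].$$
Let $x$ have law $\mu$, and let $\zeta_j$ be independent standard Gaussian variables, independent of $x$. Put
$$\xi_j=G(v_j)X_j+\sqrt{1-v_jG(v_j)^2}\;\zeta_j.$$
The generating function of the Hermite polynomials shows that
$$\mathbb E[H_r(\xi_j)\mid x]=G(v_j)^rH_r(X_j;v_j).$$
Moreover $\|G(v_j)^r\|_A\le e^{O(r)}$.

Let $g_1,g_2$ be fixed polynomials. Let $P_1,P_2$ be polynomials of degree at most $\beta'L$ and $L^2(\gamma)$-norm at most $e^{L^2}$. Expand $P_1,P_2$ in Hermite polynomials and apply Lemma 9. Uniformly for distinct $i,j\in\mathcal I$, we get
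$$\mathbb E\big[g_1(v_i)g_2(v_j)P_1(\xi_i)P_2(\xi_j)\big]=\gamma(P_1)\gamma(P_2)\,\mathbb E\big[g_1(v_i)g_2(v_j)\big]+o(1).\tag{14}$$

*Step 2: a polynomial that detects large values.* Fix $b>1$ with $b^2\beta<1$. Put
$$m=\lfloor\beta L/2\rfloor,\qquad\lambda=2(1-\varepsilon)\sqrt m,\qquad\lambda'=2b\sqrt m.$$
Iterating (4) writes $\gamma(y^{2r}h_m^2)$ as a weighted sum over closed walks of length $2r$ starting at $m$. Hence
$$\gamma(y^{2r}h_m^2)\le(4(m+r))^r\ \text{ for all }r,\qquad\gamma(y^{2r}h_m^2)\sim\tbinom{2r}rm^r\ \text{ for fixed }r.$$
Fix $r$ with $\binom{2r}r4^{-r}(1-\varepsilon)^{-2r}>2$, and let $r'=\lfloor\sqrt m\rfloor$. Define
$$P=h_m^2\cdot\big((y/\lambda)^{2r}-1\big),\qquad P^+=h_m^2\cdot\big((y/\lambda)^{2r}+1\big),\qquad Q=P^+\cdot(y/\lambda')^{2r'}.$$
For large $T$, the moment estimates give
$$1\le\gamma(P)\le\gamma(P^+)=O(1),\qquad\gamma(Q)=O(b^{-2r'})=o(1).$$
These three polynomials have degree $\beta L+O(\sqrt L)$ and $L^2(\gamma)$-norm at most $e^{O(L\log L)}$, so (14) applies to them.

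We have $|P|\le P^+$ everywhere, and $|P|\le Q$ for $|y|>\lambda'$. For $|y|\le\lambda'$, the bound (5) gives $|P|\ll e^{2b^2m}\le T^{b^2\beta}$.

*Step 3: a law of large numbers.* Put $\eta_j=P(\xi_j)-\gamma(P)$. We claim that for every real continuous $g$ on $[-C_0,C_0]$,
$$\mathbb E\,\Big|\frac1{|\mathcal I|}\sum_{j\in\mathcal I}g(v_j)\eta_j\Big|\to0.\tag{15}$$
By (14), $\mathbb E|\eta_j|=O(1)$. So by the Weierstrass theorem it suffices to treat polynomials $g$.

Put $\eta_j'=P(\xi_j)1_{\{|\xi_j|\le\lambda'\}}-\gamma(P)$. Then
$$|\eta_j-\eta_j'|\le Q(\xi_j),\qquad|\eta_j|,|\eta_j'|\le P^+(\xi_j)+\gamma(P).$$
By (14), $\mathbb E|\eta_j-\eta_j'|=o(1)$. For $i\ne j$, (14) also gives
$$\mathbb E|\eta_i\eta_j-\eta_i'\eta_j'|=o(1),\qquad\mathbb E[g(v_i)g(v_j)\eta_i\eta_j]=o(1).$$
On the diagonal,
$$\mathbb E(\eta_j')^2\ll T^{b^2\beta}\,\mathbb EP^+(\xi_j)+1=o(T).$$
So the average of $g(v_j)\eta_j'$ tends to $0$ in $L^2$, and (15) follows.

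*Step 4: conclusion.* Take $g(v)=(v-s)_+$. On the event $\{\bar v_T\ge s+\varepsilon\}$, the average of $g(v_j)$ is at least $\varepsilon$. By (15), the average of $g(v_j)P(\xi_j)$ is positive on this event, apart from a set of probability $o(1)$. When that average is positive, some $j\in\mathcal I$ has $v_j>s$ and $|\xi_j|>\lambda$.

For this $j$ we have $|G(v_j)|\le s^{-1/2}$ and $1-v_jG(v_j)^2\le\varepsilon^2$. Also $\max_{j\in\mathcal I}|\zeta_j|\le2\sqrt L$ with probability $1-o(1)$. In that case
$$|X_j|\ge\sqrt s\,(\lambda-2\varepsilon\sqrt L)\ge\sqrt{2sL}\,(\sqrt\beta-3\varepsilon).$$
Writing $Z_T=\max_{j\in\mathcal I}X_j^2/(2L)$, we have proved
$$\mu\big(\bar v_T\ge s+\varepsilon,\ Z_T<(\beta-6\varepsilon)s\big)\to0.$$
Apply this to the finitely many $s\in\varepsilon\mathbb N\cap(0,C_0]$. It shows that $Z_T\ge\beta\bar v_T-(2+6C_0)\varepsilon$ outside a set of measure $o(1)$. Since $\varepsilon$ is arbitrary,
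$$(\beta\bar v_T-Z_T)_+\to0\quad\text{in $\mu$-measure}.\tag{16}$$

By (9) for the short blocks, $\int(K^{-j/2}S_{J_j''})^4d\mu\ll j^{-2}$. Hence $K^{-j/2}S_{J_j''}\to0$ a.e. Since $S_{J_j}=S_{(0,K^j]}-S_{(0,2K^{j-1}]}$, it follows that
$$\limsup_{T\to\infty} Z_T\le\big(1+\sqrt{2/K}\big)^2\Lambda_f^2\qquad\mu\text{-a.e.}$$
Together with (16) and bounded convergence, this proves the proposition. ∎

For $d\geq1$, let
$$\chi_d(y)=\psi_d(y)-\psi_d(y-\tfrac12)=\sum_{1\le h\le d,\ h\text{ odd}}\frac2{\pi h}\sin2\pi hy,\qquad f_a=\chi_d(\cdot-a).$$
The function $\chi_d$ is a Fourier partial sum of $\chi=1_{[0,1/2)}-\frac12$, so $\|\chi_d\|_2^2\to\frac14$. By (11), almost everywhere,
$$\Lambda_{f_a}\le\Lambda+2C_2d^{-1/4},\qquad\Lambda_{f_0}\le\Lambda^*+2C_2d^{-1/4}.\tag{17}$$

*Proof of the lower bound in Theorem 1.* Form $V_B$ from $f_a$, and average over $a\in\{0,1,\dots,2d\}/(2d+1)$. The term of frequency $hn_k+h'n_{k'}$ carries the factor $e(-(h+h')a)$, so it survives only if $h'=-h$. For large $M$, the frequency $h(n_k-n_{k'})$ belongs to $V_B$ only if $k=k'$. Thus the average of $V_B$ is the constant $\|\chi_d\|_2^2|B|$.

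The average of $\bar v_T$ over $a$ therefore tends to $(1-2/K)\|\chi_d\|_2^2$, uniformly in $x$. Averaging Proposition 10 over $a$ and using (17), we obtain
$$\beta(1-2/K)\|\chi_d\|_2^2\le\big(1+\sqrt{2/K}\big)^2\big(\Lambda+2C_2d^{-1/4}\big)^2\qquad\mu\text{-a.e.}$$
Let $K,d\to\infty$ to get $\Lambda^2\ge\beta/4$. Then let $\beta\uparrow\min(\kappa(\mu),1)$, choosing $\kappa_0$ accordingly. ∎

*Proof of Theorem 3.* Let $\mu$ be Lebesgue measure on $[0,1]$, and take $f=\chi_d$. The $n_k$ are integers and $\chi_d$ is a sine polynomial with nonnegative coefficients. So all cross terms in $\int_0^1S_B^2$ are nonnegative, and
$$\int_0^1V_B=\int_0^1S_B^2\ge\|\chi_d\|_2^2|B|.$$
Proposition 10 and (17) give
$$\beta(1-2/K)\|\chi_d\|_2^2\le\big(1+\sqrt{2/K}\big)^2\int_0^1\big(\Lambda^*+2C_2d^{-1/4}\big)^2dx.$$
Let $K,d\to\infty$ and $\beta\uparrow1$. ∎

## 5. The extremal measures

Let $q\ge3$ be odd and $n_k=q^{k-1}$. In this section put $N_j=\sum_{i=1}^j2^i\,i!$.

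**Proposition 11.** *Let $(m_j)$ be a nondecreasing sequence of positive integers, and let $(\lambda_j)$ be real numbers. Suppose that for large $j$,*
$$m_j\le\log j,\qquad2\sqrt{m_j}\le\lambda_j\le\log j,\qquad(m_j+1)\,h_{m_j}(\lambda_j)^2\le j.\tag{18}$$
*Then there is a probability measure $\mu$ on $[0,1]$ such that*
$$|\hat\mu(t)|\le3\,(j!)^{-m_j}\qquad(j\text{ large},\ |t|\ge q^{2N_{j-1}}),\tag{19}$$
*and $\Lambda\ge\sigma_q\liminf_j\lambda_j/\sqrt{2\log j}$ holds $\mu$-almost everywhere.*

*Proof.* Write $x=\sum_{k\ge1}d_kq^{-k}$. The digits with $N_{j-1}<k\le N_j$ form *stage $j$*. We view this stage as a word $w=w_1\cdots w_n$, made of $n=j!$ blocks of length $B=2^j$. Note that $B=n^{o(1)}$.

In Steps 1–5 we fix a large $j$ and write $m=m_j$, $\lambda=\lambda_j$. The symbols $\mathbb P$ and $\mathbb E$ refer to independent uniform digits. We construct a probability density $\rho_j$ for stage $j$.

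*Step 1: reduction to independent blocks.* Call $(q-1)/2$ the *middle* digit. For a finite word $a$, let $\epsilon(a)$ be $\frac12$ if its first non-middle digit is below the middle, $-\frac12$ if it is above, and $0$ if there is no such digit. Let $Y(a)$ be the sum of $\epsilon$ over all suffixes of $a$. Let $R(a)$ be the length of the terminal run of middle digits in $a$.

All base-$q$ digits of $\frac12$ are middle digits. So, unless $x$ is a $q$-adic rational,
$$\Big|\sum_{N_{j-1}<k\le N_j}\chi(n_kx)-Y(w)\Big|\le R(w).\tag{20}$$

For two words we have $Y(aa')=Y(a)+Y(a')+R(a)\epsilon(a')$. Appending one digit at a time, this identity writes $Y(w_1)$ as a sum of martingale differences. Hence $\mathbb EY(w_1)=0$ and
$$s_B^2:=\mathbb EY(w_1)^2=\frac{q-1}{4q}\sum_{k=1}^B\sum_{r=0}^{k-1}(2r+1)q^{-r}=\sigma_q^2B+O(1).$$
Appending one block at a time, it gives $\mathbb E\big(Y(w)-\sum_iY(w_i)\big)^2=O(n)$. So with probability $1-O(2^{-j})$,
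$$\Big|Y(w)-\sum_iY(w_i)\Big|\le\sqrt{nB}\qquad\text{and}\qquad R(w)\le B.\tag{21}$$

The variables $\xi_i=Y(w_i)/s_B$ are independent and identically distributed. They have mean $0$ and variance $1$, and $|\xi_i|\ll\sqrt B$. Put
$$S=n^{-1/2}\sum_i\xi_i,\qquad Q=n^{-1}\sum_i\xi_i^2,\qquad\mathcal G=\{|S|\le j^{2/3},\ |Q-1|\le n^{-1/4}\}.$$
Bernstein's tail inequality for $S$ and Hoeffding's inequality for $Q$ give
$$\mathbb P(\mathcal G^c)\le3e^{-j^{4/3}/4}.\tag{22}$$

*Step 2: a distribution with Gaussian moments and an atom at $\lambda$.* Since $\lambda\ge2\sqrt m$, induction in (4) gives $1=h_0(\lambda)\le\dots\le h_m(\lambda)$.

Consider the symmetric tridiagonal matrix, indexed by $0,\dots,m$, with off-diagonal entries $\sqrt1,\dots,\sqrt m$. Let its diagonal be zero except for the last entry, which is
$$\lambda-\sqrt m\,h_{m-1}(\lambda)/h_m(\lambda)\in[0,\lambda].$$
Let $\alpha$ be its spectral measure at the basis vector with index $0$. It has three properties.

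* It is supported in $[-2\log j,2\log j]$, because the matrix has norm at most $2\sqrt m+\lambda$.
* Its moments up to order $2m$ are those of $\gamma$. This follows from (4), because a closed walk from $0$ of length at most $2m$ neither goes beyond $m$ nor uses the last diagonal entry.
* It satisfies $\alpha(\{\lambda\})\ge1/\sum_{r\le m}h_r(\lambda)^2\ge1/j$, because $(h_r(\lambda))_{r\le m}$ is an eigenvector with eigenvalue $\lambda$.

Let $y\sim\alpha$ and $Z\sim\gamma$ be independent, and write $\mathbf E$ for expectation over them. Put $\varrho=\sqrt{1-1/j}$ and $z=\varrho(y+\mathrm iZ)$. A Gaussian integration gives
$$\Phi(s):=\mathbf E\,e^{zs-z^2/2}=\sqrt j\int\exp\Big(\frac{y^2}2-\frac{j(\varrho s-y)^2}2\Big)d\alpha(y).$$
So $\Phi\ge0$, and its supremum and total variation are at most $e^{O(\log^2j)}$.

Completing the square shows that $\Phi\,d\gamma$ is the law of $\varrho y+j^{-1/2}Z$. Hence $\int_{\varrho\lambda}^\infty\Phi\,d\gamma\ge1/(2j)$. By the Berry–Esseen theorem, the distribution function of $S$ is within $O(\sqrt{B/n})$ of the Gaussian one. Integration by parts then gives
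$$\mathbb E\big[\Phi(S)1_{\{S\ge\varrho\lambda\}}\big]\ge\frac1{2j}-n^{-1/3}.\tag{23}$$

*Step 3: a multilinear version of $\Phi(S)$.* Let $e_r$ be the $r$-th elementary symmetric polynomial in $\xi_1,\dots,\xi_n$. Put
$$\Pi(z)=\prod_{i=1}^n(1+z\xi_i/\sqrt n),\qquad\Psi=\mathbf E\,\Pi(z).$$
Since $\int(y+\mathrm iZ)^rd\gamma(Z)=H_r(y)$, the numbers $a_r=\mathbf Ez^r=\varrho^r\int H_r\,d\alpha$ are real and vanish for $1\le r\le2m$. Using (5), we obtain
$$\Psi=1+\sum_{2m<r\le n}a_rn^{-r/2}e_r,\qquad|a_r|\le A\varrho^r\sqrt{r!},\qquad A=2e^{\log^2j}.\tag{24}$$
As $\mathbb Ee_r^2=\binom nr$, the $r$-th term has $L^2$-norm at most $A\varrho^r$. In particular $\|\Psi\|_2\le2jA$.

We claim that
$$\Psi=\Phi(S)+O(n^{-1/6})\qquad\text{on }\mathcal G.\tag{25}$$
For complex $\zeta$ we have $|1+\zeta|\le\exp(\operatorname{Re}\zeta+|\zeta|^2/2)$. So on $\mathcal G$, both $|\Pi(z)|$ and $|e^{zS-z^2/2}|$ are at most
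$$\exp\big(|y||S|+\tfrac12|z|^2\max(Q,1)\big)\le n^{o(1)}\exp\big(\tfrac12(1-\tfrac1{2j})Z^2\big).$$
This majorant has $\mathbf E$-expectation $n^{o(1)}$. The range $|Z|>j^2$ contributes at most $n^{o(1)}e^{-j^3/4}$ to that expectation. For $|Z|\le j^2$, expanding the logarithm gives
$$\Pi(z)=\exp\big(zS-\tfrac12z^2Q+O(|z|^3\sqrt{B/n})\big)=e^{zS-z^2/2}\big(1+O(n^{-1/5})\big).$$
This proves (25).

*Step 4: the density.* By (25), $1+\Psi\ge\Phi(S)\ge0$ on $\mathcal G$. Define
$$\rho_j=c_j\,1_{\mathcal G}\,(1+\Psi)/2,$$
where $c_j$ is chosen so that $\mathbb E\rho_j=1$.

We have $\mathbb E\Psi=1$ and $(m+1)\log n=O(j\log^2j)$. By (22) and Cauchy–Schwarz, $\mathbb E[|1+\Psi|1_{\mathcal G^c}]\le n^{-m-1}$. Hence $c_j\to1$ and
$$\mathbb E\,|\rho_j-(1+\Psi)/2|\le n^{-m-1}.\tag{26}$$

Let $\mathcal A_j$ be the event that $S\ge\varrho\lambda$ and (21) holds. By (22) and (23),
$$\mathbb E[\rho_j1_{\mathcal A_j}]\ge\frac{c_j}2\Big(\frac1{2j}-n^{-1/3}-O(2^{-j}\|\Phi\|_\infty)\Big)\ge\frac1{5j}.\tag{27}$$

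*Step 5: Fourier coefficients of one stage.* Let $W_i=\sum d_kq^{-k}$, summed over the $i$-th block, and let $W=\sum_iW_i$. We first show that there is $c=c(q)>0$ with
$$|\mathbb E[e(tW)\,e_r]|\le2c^{-r}\qquad(t\in\mathbb R,\ r\ge0).\tag{28}$$
Put $p_i=\mathbb E\,e(tW_i)$ and $p_i'=\mathbb E[\xi_ie(tW_i)]$. Both have modulus at most $1$, and
$$\sum_r\zeta^r\,\mathbb E[e(tW)\,e_r]=\prod_i(p_i+\zeta p_i').$$

Let $\theta_k$ be the distance from $tq^{-k}$ to $\mathbb Z$. Call a block *rough* if it contains an index $k$ with $\theta_k\ge1/(2q)$. For a rough block, the factor $\mathbb E\,e(td_kq^{-k})$ shows that $|p_i|\le1-c'$, where $c'=c'(q)>0$.

If $\theta_k<1/(2q)$, then $\theta_{k-1}=q\theta_k$. So along a run of consecutive non-rough blocks, the $\theta_k$ form a geometric progression with sum at most $1/q$. Since $\mathbb E\xi_i=0$,
$$|p_i'|\le\sup|e(tW_i)-1|\le2\pi q\sum_{k\text{ in block }i}\theta_k.$$
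Thus $\sum|p_i'|\le2\pi$ over each such run.

If there are $b$ rough blocks, there are at most $b+1$ maximal runs of non-rough blocks. For $|\zeta|=c$, with $c$ small in terms of $q$, we get
$$\prod_i|p_i+\zeta p_i'|\le(1-c'+c)^be^{2\pi c(b+1)}\le2.$$
Cauchy's estimate gives (28).

Now use (28) for the terms of (24) with $r\le j^3$, and the $L^2$ bound for the others:
$$|\mathbb E[e(tW)(\Psi-1)]|\le2A\sum_{2m<r\le j^3}\Big(\frac{j^{3/2}}{c\sqrt n}\Big)^r+A\sum_{r>j^3}\varrho^r\le e^{O(\log^2j)}\big(n^{-m-1/2}+e^{-j^2/2}\big).$$
Together with (26), this gives, for large $j$,
$$\sup_t|\mathbb E[e(tW)(\rho_j-1)]|\le(j!)^{-m_j}.\tag{29}$$

*Step 6: the measure.* Let the stages be independent. Give stage $j$ the density $\rho_j$ for all large $j$, and make the earlier stages uniform. Let $\mu$ be the law of $x$. Let $\mu_j$ be the law obtained by making all stages after the $j$-th uniform instead.

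By independence and (29), $|\hat\mu_j-\hat\mu_{j-1}|\le(j!)^{-m_j}$. The measure $\mu_{j-1}$ has the uniform law on $[0,q^{-N_{j-1}}]$ as a convolution factor, so $|\hat\mu_{j-1}(t)|\le q^{N_{j-1}}/|t|$. Since $\mu_j\to\mu$ weakly,
$$|\hat\mu(t)|\le q^{N_{j-1}}/|t|+\sum_{i\ge j}(i!)^{-m_i}.$$
This proves (19). In particular $\mu$ has no atoms.

Under $\mu$ the events $\mathcal A_j$ are independent. By (27) and Borel–Cantelli, almost surely infinitely many of them occur. On $\mathcal A_j$, the estimates (20) and (21) and the relation $N_j\sim nB$ give
$$\sum_{N_{j-1}<k\le N_j}\chi(n_kx)\ge(\sigma_q+o(1))\lambda_j\sqrt{N_j}-O(\sqrt{N_j}).$$
If $\Lambda(x)=\infty$, there is nothing to prove. Otherwise the terms with $k\le N_{j-1}$ contribute $o(\varphi(N_j))$, because $N_{j-1}=o(N_j)$. Since $\log\log N_j\sim\log j$, the lower bound for $\Lambda$ follows. ∎

*Proof of Theorem 2.* For $q^{2N_{j-1}}\le|t|<q^{2N_j}$ we have
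$$\log\log|t|\sim\log j!,\qquad\log\log\log|t|\sim\log j.\tag{30}$$

(a) Take $m_j=\max(1,\lfloor\kappa\log j\rfloor)$. For each fixed $0<u<u(\kappa)$, the numbers $\lambda_j=2\sqrt{m_j}\cosh u$ satisfy (18) for large $j$, by (6). So (18) also holds for $\lambda_j=2\sqrt{m_j}\cosh u_j$, provided $u_j\uparrow u(\kappa)$ slowly enough.

By Proposition 11 and (30), the resulting measure has $\kappa(\mu)\ge\kappa$ and $\Lambda\ge\Gamma(\kappa)\sigma_q$ a.e. Theorem 1 and the strict monotonicity of $\Gamma$ on $(0,\frac12]$ force equality in both.

(b) Let $\omega_j=\sup\{|\omega(t)|:t\ge q^{2N_{j-1}}\}$, so that $\omega_j\to0$. Choose a nondecreasing sequence of positive integers $m_j=o(\log j)$ with $m_j\ge1+2\omega_j\log j$ for large $j$.

For $\lambda\ge2\sqrt m$, the symmetry of the zeros of $H_m$ gives
$$h_m(\lambda)^2\le\lambda^{2m}/m!\le(e\lambda^2/m)^m.$$
When $m=m_j$ and $\lambda=g\sqrt{2\log j}$ with $g>0$ fixed, the right side is $j^{o(1)}$. So (18) holds for $\lambda_j=g_j\sqrt{2\log j}$, provided $g_j\to\infty$ slowly enough. Proposition 11 gives $\Lambda=\infty$ a.e., and (19) with (30) gives the required decay. ∎

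## References

[A] C. Aistleitner, *On the law of the iterated logarithm for the discrepancy of lacunary sequences*, Trans. Amer. Math. Soc. 362 (2010), 5967–5982.

[AF] C. Aistleitner and K. Fukuyama, *Extremal discrepancy behavior of lacunary sequences*, Monatsh. Math. 177 (2015); arXiv:1403.1630.

[AFF] C. Aistleitner, K. Fukuyama and Y. Furuya, *Optimal bound for the discrepancies of lacunary sequences*, Acta Arith. 158 (2013), 229–243.

[AS] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions*, National Bureau of Standards, 1964.

[DILV] H. Derksen, P. Ivanov, C. H. Lee and E. Viola, *Pseudorandomness, symmetry, smoothing: I* and *II*, arXiv:2405.13143 and arXiv:2407.12110.

[F] K. Fukuyama, *The law of the iterated logarithm for discrepancies of $\{\theta^nx\}$*, Acta Math. Hungar. 118 (2008), 155–170.

[FM] K. Fukuyama and Y. Mitsuhata, *Bounded law of the iterated logarithm for discrepancies of permutations of lacunary sequences*, RIMS Kôkyûroku Bessatsu B29 (2012), 65–88.

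[P] W. Philipp, *Limit theorems for lacunary series and uniform distribution mod 1*, Acta Arith. 26 (1975), 241–251.

[PVZZ] A. D. Pollington, S. Velani, A. Zafeiropoulos and E. Zorin, *Inhomogeneous Diophantine approximation on $M_0$-sets with restricted denominators*, Int. Math. Res. Not. (2022); arXiv:1906.01151.

[Sz] G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc., 1975.

[T] S. Takahashi, *An asymptotic property of a gap sequence*, Proc. Japan Acad. 38 (1962), 101–104.

[TZ] N. Technau and A. Zafeiropoulos, *The discrepancy of $(n_kx)_{k=1}^\infty$ with respect to certain probability measures*, Q. J. Math. 71 (2020); arXiv:1812.06293.
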